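\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mx}[1]{\lVert #1\rVert_{\max}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A minimax theorem for entrywise low-rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise how well an arbitrary matrix can be approximated, entry by entry, by a matrix of low rank. If rank $d$ suffices to reach root-mean-square error $\eps$ under each weighting of the entries of an $n\times n$ matrix, then a single matrix of rank $O(\eta^{-2}d\log(2n/d))$ has error at most $(1+\eta)\eps$ in \emph{every} entry. The logarithm is sharp, and the approximation can be computed in polynomial time. In particular, the best rank-$d$ entrywise error can be matched to within a factor $1+\eta$ at nearly linear rank, where earlier algorithms lost a factor $\sqrt d$. For kernel matrices, we express the optimal error through the eigenvalues of small submatrices, with no assumptions on eigenfunctions, sampling or dimension. The key step is a worst-case guarantee for a reweighted form of the log-determinant heuristic for rank minimisation.
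\end{abstract}

\section{Introduction}

Kernel methods, matrix completion and fast linear algebra all depend on replacing a large matrix by one of low rank. When the error is measured on average over the entries, the Eckart--Young theorem identifies the best possible error and shows how to attain it. When every entry must be accurate, there has been no comparable result. Yet this is the relevant criterion whenever individual entries are used to make decisions, and under the name \emph{approximate rank} it is also basic to communication complexity and learning theory \citep{lee2009,alon2013}.

\citet{modell2024} studied the entrywise error of the truncated eigen-decomposition of a random kernel matrix, under hypotheses on the eigenvalues and eigenfunctions of the kernel. That paper closes by asking for the fundamental limits of the problem, whether spectral truncation attains them, and what can be achieved without computing the whole matrix. In this paper, we determine the limits for each individual matrix, up to a logarithmic factor in the rank, and give an algorithm which attains them.

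\subsection{Contributions}
\begin{itemize}
\item Our main result (Theorem~\ref{thm:main}) shows that the optimal entrywise error of any matrix agrees with its worst weighted least-squares error, up to a logarithmic factor in the rank. It also gives a polynomial-time algorithm. To our knowledge, this is the first which matches the best rank-$d$ entrywise error to within a constant factor using rank $O(d\log n)$.
\item The main technical contribution is a dimension-free decomposition (Theorem~\ref{thm:decomp}) into a low-rank matrix, a matrix of small factorisation norm and a matrix with small entries.
\item We show that the logarithm is sharp, and that no efficient algorithm can replace it by a constant unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Propositions~\ref{prop:sharp} and~\ref{prop:hard}).
\item For kernel matrices we obtain a spectral formula for the optimal error (Theorem~\ref{thm:psd}), and evaluate it for dot-product kernels in every dimension (Proposition~\ref{prop:sphere}). Neither spectral truncation nor any method which reads $o(n^2)$ entries attains this error in general (Section~\ref{sec:compare}).
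\end{itemize}

\subsection{Related work}

Finding the best entrywise approximation is NP-hard even at rank one \citep{gillis2019}. Maximal-volume constructions come within a factor $(d+1)^2$ of the best rank-$d$ error \citep{goreinov2011}, or $4d$ with oversampling \citep{osinsky2018}; \citet{ullrich2026} gives recent refinements. Polynomial-time algorithms of rank $O(d\log n)$ were introduced by \citet{chierichetti2017}. The best factor we know of is $O(\sqrt d)$, due to \citet{woodruff2023}, who also show that selecting $\mathrm{poly}(d)$ columns cannot beat $d^{1/2-o(1)}$. For the entrywise $\ell_p$ norm with $2<p<\infty$ they obtain a factor $1+\eta$, at a rank exceeding $d^{p/2}$. The $\ell_p$ algorithms of \citet{ban2019} and \citet{anderson2026} run in polynomial time only for fixed $d$.

A second line of work bounds the entrywise error by random projection \citep{srebro2005,lee2009,alon2013,udell2019,budzinskiy2024}. These bounds scale with the size of the entries, and not with the optimal error. We use the sharp projection theorem of \citet{alon2017} as our last step.

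Our proof builds on two classical ideas: the log-determinant heuristic of \citet{fazel2003}, and the optimality conditions for $D$-optimal designs \citep{kiefer1960}. Keeping a leading part exactly and compressing the remainder at random is familiar from the theory of widths \citep{kashin1977}. The Nystr\"om step in Theorem~\ref{thm:psd} is a variant of the maximal-volume argument of \citet{dehoog2023}, \citet{neumayer2026} and \citet[Theorem~7]{ullrich2026}. We do not use the results of \citet{modell2024}.

\subsection{Notation}

We write $\mx{\cdot}$ for the largest absolute entry of a matrix, and $\|\cdot\|$, $\fro{\cdot}$ and $\|\cdot\|_*$ for its spectral, Frobenius and nuclear norms. The relation $P\preceq Q$ means that $Q-P$ is positive semi-definite. Eigenvalues $\lambda_j$ are in decreasing order, and logarithms are natural. The letter $C$ denotes an absolute constant which may change between occurrences.

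\section{Setup}

Let $A$ be a real $n\times n$ matrix; a rectangular matrix may be padded with zeros. Its optimal entrywise error at rank $d$ is
\[
\delta_d(A):=\min_{\rank(L)\le d}\mx{A-L}.
\]
For a probability distribution $\pi$ on pairs of indices, let $\|A\|_\pi:=(\sum_{i,j}\pi_{ij}A_{ij}^2)^{1/2}$. Then $\delta_d(A)=\min_L\max_\pi\|A-L\|_\pi$. Exchanging the two operations gives the worst weighted least-squares error,
\[
\omega_d(A):=\sup_\pi\ \inf_{\rank(L)\le d}\|A-L\|_\pi\ \le\ \delta_d(A).
\]
The set of matrices of rank at most $d$ is not convex, and the inequality can be strict. The quantity $\omega_d$ also describes randomised approximations.

\begin{lemma}\label{lem:mixed}
If $\eps>\omega_d(A)$, there is a finitely supported random matrix $\Xi$ of rank at most $d$ such that $\E(A_{ij}-\Xi_{ij})^2\le\eps^2$ for all $i,j$. Conversely, if any random matrix of rank at most $d$ satisfies these inequalities, then $\omega_d(A)\le\eps$.
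\end{lemma}

\begin{proof}
Consider the convex hull of the arrays $((A_{ij}-L_{ij})^2)_{i,j}$ with $\rank(L)\le d$. If no such $\Xi$ exists, this hull is disjoint from the convex set of arrays with all entries at most $\eps^2$. A non-zero separating functional can be taken to have non-negative coefficients, because the second set is unbounded below in each coordinate. After normalisation it is a distribution $\pi$ with $\|A-L\|_\pi\ge\eps$ for every $L$ of rank at most $d$, a contradiction. The converse follows by averaging over $\pi$.
\end{proof}

The \emph{factorisation norm} $\gamma_2(Z)$ is the least $\gamma$ such that $Z=XY^\top$, where every row of $X$ and $Y$ has squared Euclidean norm at most $\gamma$. If $Z\succeq0$, then $\gamma_2(Z)=\max_iZ_{ii}=\mx Z$. If $G$ has $d$ columns and independent $\mathcal N(0,1/d)$ entries, then each entry of $XGG^\top Y^\top$ is unbiased for $Z_{ij}$, with variance at most $2\gamma^2/d$. Hence
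\begin{equation}\label{eq:gauss}
\omega_d(Z)\le\gamma_2(Z)\sqrt{2/d}.
\end{equation}
The corresponding entrywise statement is the following.

\begin{lemma}[Theorem~1.2 of \citealp{alon2017}]\label{lem:AK}
For every $n\times n$ matrix $Z$ and $0<\theta<1$, there is a matrix $Z'$ of rank at most $C\theta^{-2}\log(2+\theta^2n)$ with $\mx{Z-Z'}\le\theta\gamma_2(Z)$. It can be computed from the factors of $Z$ in randomised polynomial time.
\end{lemma}

Taking $\theta^2$ to be a large multiple of $\log(2n/d)/d$, and $Z'=0$ if this is at least one, gives
\begin{equation}\label{eq:AK}
\delta_d(Z)\le C\gamma_2(Z)\sqrt{\log(2n/d)/d},\qquad 1\le d\le n.
\end{equation}

\section{Optimal entrywise error bounds}

Our main theorem makes no assumptions on the matrix.

\begin{theorem}\label{thm:main}
Let $A$ be a real $n\times n$ matrix, let $1\le d\le n$ and let $0<\eta\le1$. There is a matrix $B$ such that
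\[
\rank(B)\le C\eta^{-2}d\log(2n/d)
\qquad\text{and}\qquad
\mx{A-B}\le(1+\eta)\,\omega_d(A)\le(1+\eta)\,\delta_d(A).
\]
If $A$ is rational, a randomised algorithm finds such a matrix with probability at least $1-2^{-n}$, in time polynomial in the bit size of $A$.
\end{theorem}

The theorem has three consequences. First, weighted least squares is a complete method for proving entrywise lower bounds, up to the stated loss in rank. Second, by Lemma~\ref{lem:mixed}, any randomised rank-$d$ approximation with mean squared error $\eps^2$ in each entry implies a uniform approximation with error $(1+\eta)\eps$. This holds however heavy the tails of the errors are, even when averaging logarithmically many independent copies would fail. Third, let $\rank_\eps(A):=\min\{d:\delta_d(A)\le\eps\}$ be the approximate rank. Trying every $d$ produces a matrix with error $(1+\eta)\eps$ and rank $O(\eta^{-2}\rank_\eps(A)\log n)$, however small $\eps$ is compared with the entries of $A$.

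The factor $\log(2n/d)$ is of the correct order, even for kernel matrices.

\begin{proposition}\label{prop:sharp}
If $128\le d\le n/\log^2n$, there is an $n\times n$ matrix $K\succeq0$ such that $\delta_r(K)>2\omega_d(K)$ for all $r<2^{-12}d\log(n/d)$.
\end{proposition}

If we only wish to compete with $\delta_d$, then rank $d$ suffices by definition, but an efficient algorithm still needs a growing overhead.

\begin{proposition}\label{prop:hard}
Fix $1\le\kappa<2$. Suppose that a randomised polynomial-time algorithm, given $A$ and $d$, returns with probability at least $2/3$ a matrix of rank at most $h(n)d$ with entrywise error at most $\kappa\delta_d(A)$. If $h$ is bounded, then $\mathrm{NP}\subseteq\mathrm{BPP}$. If $h(n)=O((\log n)^{1/4-\gamma})$ for some $\gamma>0$, then $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{(\log n)^{O(1)}})$.
\end{proposition}

Both propositions are proved in Section~\ref{app:lower} of the appendix.

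\subsection{Special cases}

For a kernel matrix, it is enough to consider weights which are uniform on a small principal submatrix. The optimal error then becomes a spectral quantity. The results of this subsection are proved in Section~\ref{app:special} of the appendix.

For an $n\times n$ matrix $K\succeq0$ and $2d\le n$, define
\[
\tau_d(K):=\max_{|S|=2d}\ \frac1{2d}\Big(\sum_{j>d}\lambda_j(K_{SS})^2\Big)^{1/2}.
\]
This is the root-mean-square error of rank-$d$ spectral truncation on the worst set of $2d$ data points. The Nystr\"om approximation from a set $T$ of columns is $K^{(T)}:=K_{\cdot T}K_{TT}^{+}K_{T\cdot}$, and it satisfies $K^{(T)}\preceq K$.

\begin{theorem}\label{thm:psd}
Let $K$ be an $n\times n$ positive semi-definite matrix and let $1\le d\le n/2$.
\begin{enumerate}
\item[(a)] For all $r\ge Cd\log(2n/d)$, we have $\delta_r(K)\le\tau_d(K)\le\omega_d(K)\le\delta_d(K)$.
\item[(b)] By reading $O(nd\log(2d))$ entries of $K$, one can find a set $T$ of fewer than $2d$ indices with $\mx{K-K^{(T)}}\le8\sqrt d\,\tau_d(K)$.
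\end{enumerate}
\end{theorem}

Part (a) is a local-to-global principle. If every $2d$ points admit a rank-$d$ approximation with root-mean-square error $\eps$, then all $n$ points admit one of rank $O(d\log(2n/d))$ with maximum error $\eps$.

As an example, we consider dot-product kernels on the sphere. The constants below depend on neither the kernel nor the dimension $p$, so the result includes the high-dimensional regime.

\begin{proposition}\label{prop:sphere}
Let $k(x,y)=f(\langle x,y\rangle)$ be a continuous positive semi-definite kernel on $\mathbb S^{p-1}$, where $p\ge2$. Let $\lambda_j$ be the eigenvalues of its integral operator under the uniform distribution, and put $t_d:=\sum_{j>d}\lambda_j$. Let $K$ be the kernel matrix of $n\ge2d$ independent uniform points. Then
\[
\delta_{3d}(K)\le C\,t_d\sqrt{\frac{\log(2n/d)}d}
\qquad\text{and}\qquad
\delta_d(K)\ge\frac{t_{32d}}{4\sqrt d}.
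\]
The first inequality always holds, and the second holds with probability at least $1-2^{-\lfloor n/(2d)\rfloor}$.
\end{proposition}

Positivity is essential in Theorem~\ref{thm:psd}. For indefinite matrices, the spectra of submatrices do not determine the optimal error, even if the rows and columns are reweighted. This is why Theorem~\ref{thm:main} allows arbitrary weights on the entries.

\begin{proposition}\label{prop:plane}
For each prime $q$ there is a symmetric $0/1$ matrix $A$ of order $n=q^2+q+1$ with the following properties. For every product distribution $\pi$ and every integer $m\ge1$, some $L$ of rank at most $2m$ satisfies $\|A-L\|_\pi\le(2/m)^{1/4}$. However, $\delta_r(A)>1/4$ for all $r<q/10$.
\end{proposition}

\subsection{Comparison with spectral truncation and random projections}\label{sec:compare}

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Method & Rank & Error divided by $\delta_d(A)$\\
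\midrule
Truncated singular value decomposition & $d$ & $n$\\
Column selection \citep{woodruff2023} & $O(d\log n)$ & $O(\sqrt d)$\\
Random projection \citep{lee2009} & $O(\eta^{-2}\Lambda^2d\log n)$ & $1+\eta$\\
Theorem~\ref{thm:main} & $O(\eta^{-2}d\log(2n/d))$ & $1+\eta$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees for an arbitrary matrix, where $\Lambda=\mx A/\delta_d(A)$.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} summarises the guarantees for general matrices. The method of \citet{lee2009} minimises $\gamma_2$ over the matrices close to $A$ and then projects at random. Its analysis uses the inequality $\gamma_2(L)\le\sqrt{\rank(L)}\,\mx L$, and therefore costs a factor $\Lambda^2$ in the rank. For smooth kernels, $\Lambda$ grows polynomially or faster in $d$, so the bound is weakest where low-rank approximation works best.

Spectral truncation can be far from optimal. Let $K$ be the direct sum of the $1\times1$ matrix $(1)$ and $r$ blocks of order $m$ whose entries all equal $2/m$. The $r$ leading eigenvalues equal two, so truncation at any rank up to $r$ has error at least one, whereas $\delta_1(K)\le2/m$. There is also a loss on \emph{every} kernel matrix. If $\hat K\preceq K$ has rank $d$, as it does for spectral truncation and for the Nystr\"om method, then applying \eqref{eq:AK} to $K-\hat K$ gives
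\[
\delta_{2d}(K)\le C\sqrt{\log(2n/d)/d}\ \mx{K-\hat K}.
\]

Finally, up to a logarithm, the factor $\sqrt d$ in Theorem~\ref{thm:psd}(b) is the price of not reading the whole matrix. Let $K=I+e_ie_j^\top+e_je_i^\top\succeq0$ for a uniformly random pair $i<j$. An output of any rank with error below $1/2$ identifies the pair, and an algorithm which reads $q$ entries does so with probability at most $(q+1)/\binom n2$. On the other hand, $\delta_d(K)\le C\sqrt{\log(2n/d)/d}$ by \eqref{eq:AK}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, we construct $B$ by solving a sequence of convex programs. The treatment of inexact solutions and bit complexity is deferred to Section~\ref{app:alg} of the appendix. The core of the argument is the following decomposition, whose bounds involve neither $n$ nor the size of the entries of $A$.

\begin{theorem}\label{thm:decomp}
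If $\eps>\omega_d(A)$, then $A=L+Z+E$, where
\[
\rank(L)\le36d,\qquad\gamma_2(Z)\le32\sqrt d\,\eps,\qquad\mx E\le\eps.
\]
\end{theorem}

By \eqref{eq:gauss}, any such decomposition implies $\omega_{37d}(A)\le C\eps$. The theorem therefore characterises $\omega_d$ up to absolute constants in the rank and the error.

We first deduce the existence statement in Theorem~\ref{thm:main}. If $\omega_d(A)=0$, then uniform weights show that $\rank(A)\le d$, and we take $B=A$. Otherwise, apply Theorem~\ref{thm:decomp} with $\eps=(1+\eta/3)\omega_d(A)$, and apply Lemma~\ref{lem:AK} to $Z$ with $\theta=\eta/(96\sqrt d)$. The matrix $B=L+Z'$ has the required rank, and its error is at most $(1+\eta/3)^2\omega_d(A)\le(1+\eta)\omega_d(A)$.

To prove Theorem~\ref{thm:decomp}, we rescale $A$ so that
\[
\eps=\frac1{16\sqrt d},
\]
and work in the convex set
\[
\cC:=\left\{(P,Q,F):\begin{pmatrix}P&F\\F^\top&Q\end{pmatrix}\succeq0,\ \ \mx{A-F}\le\eps\right\}.
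\]
We attach to $P$ and $Q$ a potential and an effective rank, both computed under the least favourable weighting of the coordinates. A point of small effective rank yields the decomposition. At a point of large effective rank, Lemma~\ref{lem:mixed} supplies a direction in which the potential decreases. So, although the potential is not convex, descent cannot stall at a bad point.

\subsection{The potential}

Let $\psi(x):=x-1-\log x\ge0$. For $P\succeq0$ and $w\in(0,\infty)^n$, write $W=\diag(w)$ and define
\[
g(P,w):=\log\det\big(I+W^{1/2}PW^{1/2}\big)-\frac1n\sum_{i=1}^n\psi(nw_i),
\qquad
\varphi(P):=\max_wg(P,w).
\]
If $P=XX^\top$, the first term equals $\log\det(I+X^\top WX)$, so it is concave in each of $P$ and $w$. It is at most $n\log(1+\|P\|\max_iw_i)$. Thus $g(P,\cdot)$ is strictly concave and tends to $-\infty$ at the boundary of its domain and at infinity, so it has a unique maximiser. Choosing $w_i=1/n$ shows that
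\begin{equation}\label{eq:nonneg}
\varphi(P)\ge\log\det(I+P/n)\ge0.
\end{equation}
From now on, $w$ denotes the maximiser. We put
\[
M:=(P+W^{-1})^{-1},\qquad R:=X(I+X^\top WX)^{-1}X^\top,\qquad\rho(P):=\tr(MP).
\]
If $s_j$ are the eigenvalues of $X^\top WX$, then
\begin{equation}\label{eq:rho}
\rho(P)=\tr(WR)=\sum_j\frac{s_j}{1+s_j}\le n.
\end{equation}
We call $\rho(P)$ the effective rank. The definition of $M$ also gives
\begin{equation}\label{eq:M}
M\preceq W,\qquad M^{1/2}PM^{1/2}\preceq I.
\end{equation}

\begin{lemma}\label{lem:weights}
Let $w'\in(0,\infty)^n$ and $M':=(P+\diag(w')^{-1})^{-1}$.
\begin{enumerate}
\item[(a)] $R_{ii}=1-1/(nw_i)$ for every $i$, and $\sum_iw_i=1+\rho(P)$.
\item[(b)] $g(P,w')\le\varphi(P)-\frac1n\sum_i\psi(w_i'/w_i)$.
\item[(c)] If $0<x_-\le1\le x_+$ and $x_-\le w_i'/w_i\le x_+$ for every $i$, then $x_-M\preceq M'\preceq x_+M$.
\end{enumerate}
\end{lemma}

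\begin{proof}
The derivative of $\log\det(I+X^\top WX)$ in $w_i$ is $R_{ii}$, so stationarity gives the first identity in (a). Multiplying it by $w_i$, summing and using \eqref{eq:rho} gives the second. By concavity of the log-determinant,
\[
g(P,w')-g(P,w)\le\sum_i\Big(1-\frac1{nw_i}\Big)(w_i'-w_i)-\sum_i(w_i'-w_i)+\frac1n\sum_i\log\frac{w_i'}{w_i},
\]
which is (b). For (c), invert the inequalities
\[
x_+^{-1}(P+W^{-1})\preceq P+\diag(w')^{-1}\preceq x_-^{-1}(P+W^{-1}).\qedhere
\]
\end{proof}

For a point $(P,Q,F)\in\cC$, we write $v,V,N$ for the analogues of $w,W,M$ associated with $Q$, and set
\[
\Phi:=\varphi(P)+\varphi(Q),\qquad\rho:=\rho(P)+\rho(Q).
\]

\subsection{Points of small effective rank}

\begin{lemma}\label{lem:split}
If $(P,Q,F)\in\cC$, then $F=L+Z$ with $\rank(L)\le2\rho$ and $\gamma_2(Z)\le2$.
\end{lemma}

\begin{proof}
Factor the block matrix so that $P=XX^\top$, $Q=YY^\top$ and $F=XY^\top$. Let $\Pi$ and $\Pi'$ be the spectral projections of $X^\top WX$ and $Y^\top VY$, respectively, onto the eigenvalues exceeding one. By \eqref{eq:rho}, their ranks are at most $2\rho(P)$ and $2\rho(Q)$. Put
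\[
Z:=X(I-\Pi)(I-\Pi')Y^\top,\qquad L:=F-Z=X\Pi Y^\top+X(I-\Pi)\Pi'Y^\top.
\]
Then $\rank(L)\le2\rho$. Since $I-\Pi\preceq2(I+X^\top WX)^{-1}$, the $i$th row of $X(I-\Pi)$ has squared norm at most $2R_{ii}$, which is at most two by Lemma~\ref{lem:weights}(a). The same holds for $Y(I-\Pi')$, so $\gamma_2(Z)\le2$.
\end{proof}

\subsection{Points of large effective rank}

The next lemma is the only place where the hypothesis on $A$ is used. After multiplication by $M^{1/2}$ and $N^{1/2}$, the matrix $F$ has spectral norm at most one, however large its entries are. A nearby matrix of rank $d$ must therefore have small nuclear norm.

\begin{lemma}\label{lem:direction}
If $(P,Q,F)\in\cC$ has $\rho\ge18d$, then there is $(P',Q',F')\in\cC$ with
\[
\tr(MP')+\tr(NQ')\le\rho/4.
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be given by Lemma~\ref{lem:mixed}, and put $F':=\E\,\Xi$. By Jensen's inequality, $\mx{A-F'}\le\eps$.

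For each value of $\Xi$, the matrix $M^{1/2}\Xi N^{1/2}$ has rank at most $d$. Its nuclear norm is therefore its trace inner product with a partial isometry $J$ of rank at most $d$, and this satisfies $\|J\|_*\le d$ and $\fro J\le\sqrt d$. Writing $\Xi=F+(\Xi-F)$, we obtain
\begin{equation}\label{eq:key}
\|M^{1/2}\Xi N^{1/2}\|_*\le d\,\|M^{1/2}FN^{1/2}\|+\sqrt d\,\fro{M^{1/2}(\Xi-F)N^{1/2}}.
\end{equation}
With $X,Y$ as in the proof of Lemma~\ref{lem:split}, \eqref{eq:M} gives
\[
\|M^{1/2}FN^{1/2}\|\le\|M^{1/2}X\|\,\|N^{1/2}Y\|\le1.
\]
By Minkowski's inequality, $\E(\Xi_{ij}-F_{ij})^2\le4\eps^2$. Using $M\preceq W$, $N\preceq V$ and Lemma~\ref{lem:weights}(a), we find that
\begin{align*}
\E\,\fro{M^{1/2}(\Xi-F)N^{1/2}}^2
&\le\sum_{i,j}w_iv_j\,\E(\Xi_{ij}-F_{ij})^2\\
&\le4\eps^2(1+\rho(P))(1+\rho(Q))\le\eps^2(2+\rho)^2.
\end{align*}
Taking expectations in \eqref{eq:key}, and using convexity of the nuclear norm,
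\[
\|M^{1/2}F'N^{1/2}\|_*\le d+\sqrt d\,\eps(2+\rho)=d+\frac{2+\rho}{16}\le\frac\rho8,
\]
where the last step uses $\rho\ge18d\ge16d+2$.

Let $U_1\Sigma U_2^\top$ be a singular value decomposition of $M^{1/2}F'N^{1/2}$. Put $X':=M^{-1/2}U_1\Sigma^{1/2}$ and $Y':=N^{-1/2}U_2\Sigma^{1/2}$, so that $F'=X'Y'^\top$. With $P':=X'X'^\top$ and $Q':=Y'Y'^\top$, we have $(P',Q',F')\in\cC$ and $\tr(MP')=\tr(NQ')=\tr\Sigma\le\rho/8$.
\end{proof}

It remains to show that moving towards this point decreases the potential, even though the least favourable weights change along the way.

\begin{lemma}\label{lem:descent}
Suppose that $(P,Q,F)\in\cC$ has $\rho\ge18$, and that $(P',Q',F')\in\cC$ satisfies $\tr(MP')+\tr(NQ')\le\rho/2$. Let $s:=1/(10n^2)$. Replacing $(P,Q,F)$ by $(1-s)(P,Q,F)+s(P',Q',F')$ decreases $\Phi$ by at least $1/(3n^2)$.
\end{lemma}

\begin{proof}
Put $P_s:=(1-s)P+sP'$, $a:=\tr(MP)$ and $a':=\tr(MP')$. Both $a$ and $a'$ lie in $[0,n]$. For arbitrary $w'\in(0,\infty)^n$, let
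\[
x_+:=\max\{1,\max_iw_i'/w_i\},\qquad x_-:=\min\{1,\min_iw_i'/w_i\}.
\]
Since $\psi(1)=0$, we have $\sum_i\psi(w_i'/w_i)\ge\psi(x_+)+\psi(x_-)$. The function $g(\cdot,w')$ is concave, with gradient $M'$ at $P$. By Lemma~\ref{lem:weights}(b) and (c),
\begin{align*}
g(P_s,w')-\varphi(P)
&\le s\tr\big(M'(P'-P)\big)-\frac{\psi(x_+)+\psi(x_-)}n\\
&\le s(a'-a)+\frac{nsa'(x_+-1)-\psi(x_+)}n+\frac{-nsa(x_--1)-\psi(x_-)}n.
\end{align*}
For $|c|\le1/2$, we have $\sup_{x>0}\{c(x-1)-\psi(x)\}=-c-\log(1-c)\le c^2$. Apply this with $c=nsa'$ and $c=-nsa$, both of modulus at most $1/10$, and then maximise over $w'$. This gives
\[
\varphi(P_s)-\varphi(P)\le s(a'-a)+ns^2(a'^2+a^2).
\]
Add the corresponding inequality for $Q$. Since $ns\rho\le1/5$, the change in $\Phi$ is at most
\[
-\frac{s\rho}2+\frac54ns^2\rho^2\le-\frac{s\rho}4\le-\frac1{3n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
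Start from $(hI,hI,A)\in\cC$, where $h:=1+n\mx A$. By Lemma~\ref{lem:weights}(a), the maximising weights are at most $n+1$, so the initial potential is at most
\[
\Phi_0:=2n\log(1+(n+1)h).
\]
While $\rho\ge18d$, apply Lemmas~\ref{lem:direction} and~\ref{lem:descent}. The potential is non-negative by \eqref{eq:nonneg}, so after at most $3n^2\Phi_0$ steps we reach a point of $\cC$ with $\rho<18d$. Lemma~\ref{lem:split} gives $F=L+Z$ with $\rank(L)\le36d$ and $\gamma_2(Z)\le2=32\sqrt d\,\eps$. We take $E:=A-F$.
\end{proof}

\section{Limitations and open problems}

\subsection{Limitations of our theory}

\emph{The loss in rank.} Our results compare errors at different ranks. They do not determine $\delta_d(A)$ at a prescribed $d$, since the error may fall sharply between ranks $d$ and $d\log n$.

\emph{Running time.} Each step of the algorithm solves a semi-definite program, and our bound on the number of steps is at least cubic in $n$. We have not run experiments, and make no claim that the algorithm is practical in this form.

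\subsection{Open problems}

\emph{The computational overhead.} The factor $\log(2n/d)$ is optimal relative to $\omega_d$. Relative to $\delta_d$, Proposition~\ref{prop:hard} leaves a gap between $(\log n)^{1/4-o(1)}$ and $\log n$, and says nothing about error factors of two or more.

\emph{Dependence on the accuracy.} We do not know whether the factor $\eta^{-2}$ in Theorem~\ref{thm:main} is necessary.

\emph{Using the formula for the kernel.} The lower bound in Section~\ref{sec:compare} treats the kernel as a black box. An algorithm which sees the data points, and knows for example that the kernel is Gaussian, might attain the optimal error in time nearly linear in $n$.

\newpage
\appendix
{\LARGE\bf Appendix}

\section{Proof of the running time in Theorem~\ref{thm:main}}\label{app:alg}

Let $b\ge n$ be the bit size of $A$. We may increase $d$ by a factor of at most four to make it a perfect square, since this only strengthens the error guarantee. If $\eta<n^{-1/2}$ or $\rank(A)\le d$, we return $A$.

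Otherwise, the $(d+1)$th singular value of $A$ is at least $2^{-\mathrm{poly}(b)}$. Uniform weights then give $2^{-\mathrm{poly}(b)}\le\omega_d(A)\le\mx A$. We can therefore list $\mathrm{poly}(b)$ rational numbers, one of which satisfies $\omega_d(A)<\eps\le(1+\eta/3)\omega_d(A)$. We run the procedure below for each of them, with a polynomial time limit. Among the outputs which obey the rank bound, we return the one with the least error. It suffices to analyse the good value of $\eps$, rescaled as in Section~\ref{sec:proof}.

\emph{Computing the weights.} By Lemma~\ref{lem:weights}(a), the maximiser $w$ lies in $[1/n,n+1]^n$. Maximise the concave function $g(P,\cdot)$ on this box to additive error $1/(300n)$ by the ellipsoid method \citep{gls1988}. Since $\psi>1/300$ outside $[0.9,1.1]$, Lemma~\ref{lem:weights}(b) shows that the result satisfies $0.9w\le\tilde w\le1.1w$. Do the same for $Q$, and define $\tilde M,\tilde N,\tilde\rho$ using these weights. By Lemma~\ref{lem:weights}(c), each lies between $0.9$ and $1.1$ times its exact counterpart. We stop if $\tilde\rho\le20d$. Otherwise, $\rho>18d$.

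\emph{Computing a step.} Find a point of $\cC$ which minimises $\tr(\tilde MP')+\tr(\tilde NQ')$ to additive error one. By Lemma~\ref{lem:direction}, it satisfies
\[
\tr(MP')+\tr(NQ')\le\frac{1.1\rho/4+1}{0.9}\le\frac\rho2.
\]
Lemma~\ref{lem:descent} therefore applies, and there are at most $3n^2\Phi_0=\mathrm{poly}(b)$ steps.

We check that these programs have polynomial size. Since $\Phi\le\Phi_0$ throughout, \eqref{eq:nonneg} gives $\|P\|+n\le ne^{\Phi_0}$. As $W^{-1}\preceq nI$, it follows that $M\succeq n^{-1}e^{-\Phi_0}I$, and likewise for $N$. The point in Lemma~\ref{lem:direction} thus has $\tr P'+\tr Q'\le n^2e^{\Phi_0}$. The displayed inequality therefore remains valid if we minimise only over the part of $\cC$ where this trace is at most a fixed number of size $2^{\mathrm{poly}(b)}$.

That convex body has a polynomial-time separation oracle, and contains a ball of radius $1/\mathrm{poly}(n)$ about the starting point. The objective has polynomially bounded coefficients, by \eqref{eq:M}. The ellipsoid method, followed by a small move towards the centre of the ball, gives a feasible point of the required accuracy on a fixed dyadic grid of mesh $2^{-\mathrm{poly}(b)}$. The bit length of the entries of the iterates then grows by $O(\log n)$ per step.

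\emph{Computing the output.} On stopping, carry out the construction of Lemma~\ref{lem:split} with $\tilde w$ and $\tilde v$. The square root and the eigen-decompositions can be computed with backward error $2^{-\mathrm{poly}(b)}$. No eigengap is needed, because the spectral projection of any sufficiently close symmetric matrix still satisfies
\[
\rank(\Pi)\le2\tr(\tilde MP)+1,\qquad
I-\Pi\preceq2.1(I+X^\top\tilde WX)^{-1}\preceq2.5(I+X^\top WX)^{-1}.
\]
We keep $L$ and $Z$ in factored form, so rounding does not affect the rank. With sufficient precision, $\rank(L)\le42d$, the rows of the factors of $Z$ have squared norms at most $3=48\sqrt d\,\eps$, and $\mx{F-L-Z}\le\eta\eps/6$.

Lemma~\ref{lem:AK} with $\theta=\eta/(288\sqrt d)$ now gives total error at most $(1+\eta/3)\eps\le(1+\eta)\omega_d(A)$. Repeating this last step $O(n)$ times, and checking each result, gives the stated success probability.\qed

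\section{Proofs of Propositions~\ref{prop:sharp} and~\ref{prop:hard}}\label{app:lower}

Both proofs use the standard volume bound: a ball of radius $a$ in an $r$-dimensional normed space contains at most $(1+2a/t)^r$ points with pairwise distances at least $t$.

\subsection{Proof of Proposition~\ref{prop:sharp}}

We adapt the encoding argument of \citet{larsen2017}. Put $k:=\lfloor d/128\rfloor$, $m:=\lfloor n/\log n\rfloor$ and $N:=\lfloor n/2\rfloor$. The hypotheses give $k\ge d/256$, $m/k\ge\sqrt{n/d}$ and $m+N\le n$. Let $r$ be the largest integer below $2^{-12}d\log(n/d)$. Then
\[
8r<k\log(m/k)\le m.
\]

We claim that some $H\in\{0,1\}^{N\times m}$ with exactly $k$ ones in each row has $\delta_r(H)>1/4$. This is clear if $r=0$, so let $r\ge1$. Suppose that $\mx{H-B}\le1/4$ and $\rank(B)\le r$. Choose a basis matrix of an $r$-dimensional subspace containing the rows of $B$, and multiply it by the inverse of an $r\times r$ submatrix of largest absolute determinant. By Cramer's rule, the result $V$ has entries in $[-1,1]$, and it contains an identity submatrix. Hence $B=UV$, where $U$ consists of columns of $B$ and so $\mx U\le5/4$.

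Round the entries of $V$ to multiples of $1/(20r)$, obtaining $\tilde V$. Then $\mx{H-U\tilde V}\le1/4+1/32<1/3$, and there are at most $(41r)^{rm}$ choices of $\tilde V$. For each choice, at most $9^r$ vectors in $\{0,1\}^m$ are within $1/3$ of its row space in the maximum norm. Indeed, their approximants have norms at most $4/3$ and pairwise distances at least $1/3$. Since $m\log(41r)\le2n\le5N$, the number of matrices $H$ with $\delta_r(H)\le1/4$ is at most
\[
(41r)^{rm}\,9^{rN}\le e^{8rN}<(m/k)^{kN}\le\binom mk^N.
\]
This proves the claim.

Let $K$ be the Gram matrix of the standard basis of $\R^m$ and the rows of $H/\sqrt k$, padded with zeros to order $n$. Then $\gamma_2(K)=1$, so $\omega_d(K)\le\sqrt{2/d}$ by \eqref{eq:gauss}. Since $H/\sqrt k$ is a submatrix of $K$,
\[
\delta_r(K)>\frac1{4\sqrt k}\ge2\sqrt{2/d}\ge2\omega_d(K).
\]
Smaller values of $r$ follow by monotonicity.\qed

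\subsection{Proof of Proposition~\ref{prop:hard}}

We reduce from graph colouring, as \citet{hardt2014} and \citet{chawin2025} do for matrix completion. We use two results about the chromatic number $\chi$ of an $n$-vertex graph. For every $\gamma>0$, approximating it within $n^{1-\gamma}$ is NP-hard \citep{zuckerman2007}. Approximating it within $n/2^{(\log n)^{3/4+\gamma}}$ in polynomial time implies $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{(\log n)^{O(1)}})$ \citep{khot2006}.

Assume that $h\ge1$ and $\chi\ge2$, and put $\theta:=(2-\kappa)/3$, so that $\kappa(1+\theta)\le2-\theta$. Let $A$ have entries $2$ on the diagonal, $-2$ on the edges of the graph, and $0$ elsewhere.

Given an optimal colouring, let $L_{ij}=1$ if $i$ and $j$ have the same colour, and $L_{ij}=-1$ otherwise. Then $\mx{A-L}\le1$. The matrix $L$ is obtained from $2I_\chi-\mathbf 1\mathbf 1^\top$ by repeating rows and columns. Applying Lemma~\ref{lem:AK} to $I_\chi$ shows that $\delta_d(A)\le1+\theta$ for some $d\le C_\theta\log\chi$.

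Run the algorithm for every $d\le n$, with repetitions. Among the outputs with error at most $2-\theta$, keep a matrix $B$ of least rank. With high probability, $\rank(B)\le C_\theta h(n)\log\chi$. Its diagonal entries are at least $\theta$, and its entries on edges are at most $-\theta$. The rows of adjacent vertices are therefore at distance at least $2\theta$ in the maximum norm, while all rows have norm at most four.

Choose a maximal set of rows with pairwise distances at least $\theta$, and colour each vertex by a chosen row at distance less than $\theta$ from its own. This is a proper colouring. It uses at most $(1+8/\theta)^{\rank(B)}\le\chi^u$ colours, where $u:=C_\theta'h(n)\ge1$. Its approximation ratio is at most
\[
\frac{\min\{n,\chi^u\}}\chi\le\frac{n^{1-1/u}(\chi^u)^{1/u}}\chi=n^{1-1/u}.
\]
The two conclusions follow from the two results quoted above, the second applied with a smaller value of $\gamma$.\qed

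\section{Proofs of Theorem~\ref{thm:psd} and Propositions~\ref{prop:sphere} and~\ref{prop:plane}}\label{app:special}

\subsection{Proof of Theorem~\ref{thm:psd}}

We begin with (b). Run the Cholesky algorithm for $2d$ steps, always pivoting on the largest residual diagonal entry. If the residual vanishes earlier, we have an exact Nystr\"om approximation. Otherwise, the pivots form a set $S$ for which $\det K_{SS}$ is at least $((2d)!)^{-2}$ times the largest principal minor of order $2d$ \citep{civril2009}.

Exchange one index of $S$ at a time, for as long as some exchange more than doubles the determinant. There are $O(d\log(2d))$ exchanges. Testing all exchanges requires only the diagonal and the columns in $S$, so we read $O(nd\log(2d))$ entries in total.

Let $\lambda_j$ be the eigenvalues of the final matrix $K_{SS}$, and choose $i\in S$ to maximise $(K_{SS}^{-1})_{ii}$. By the inequality between the harmonic and quadratic means,
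\[
(K_{SS}^{-1})_{ii}\ge\frac1{2d}\sum_{j>d}\frac1{\lambda_j}
\ge\frac12\Big(\frac1d\sum_{j>d}\lambda_j^2\Big)^{-1/2}
\ge\frac1{4\sqrt d\,\tau_d(K)}.
\]
Put $T:=S\setminus\{i\}$. The diagonal of $K-K^{(T)}$ vanishes on $T$. For $j\notin T$, the Schur complement formula and the stopping rule give
\[
(K-K^{(T)})_{jj}=\frac{\det K_{T\cup\{j\},T\cup\{j\}}}{\det K_{TT}}
\le\frac{2\det K_{SS}}{\det K_{TT}}=\frac2{(K_{SS}^{-1})_{ii}}\le8\sqrt d\,\tau_d(K).
\]
Since $K-K^{(T)}\succeq0$, this proves (b). It also shows that $\gamma_2(K-K^{(T)})\le8\sqrt d\,\tau_d(K)$.

The first inequality in (a) follows by applying Lemma~\ref{lem:AK} to $K-K^{(T)}$ with $\theta=1/(8\sqrt d)$. The inequality $\tau_d\le\omega_d$ follows from the Eckart--Young theorem, taking $\pi$ uniform on $S\times S$ for each set $S$ of size $2d$.\qed

\subsection{Proof of Proposition~\ref{prop:sphere}}

Write the Mercer expansion as $k(x,y)=\sum_j\lambda_ju_j(x)u_j(y)$. Each eigenspace with a positive eigenvalue is invariant under rotations. The sum of $u_j(x)^2$ over such an eigenspace is therefore constant, and equals its dimension.

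For the upper bound, we may assume that $t_d>0$. At most $2d$ eigenvalues exceed $t_d/d$. Removing their terms from the expansion leaves a positive semi-definite kernel with constant diagonal at most $d(t_d/d)+t_d=2t_d$. We apply \eqref{eq:AK} to its kernel matrix.

For the lower bound, put $D:=32d$ and assume that $t_D>0$. By continuity, there is $\theta>0$ with $\sum_j\min\{\lambda_j/\theta,1\}=D$. In particular, $\lambda_j\le\theta$ for $j>D$. Define
\[
k'(x,y):=\sum_j\min\{\lambda_j,\theta\}\,u_j(x)u_j(y).
\]
Both $k'$ and $k-k'$ are positive semi-definite, and $k'$ has constant diagonal $a:=D\theta\ge t_D$. For independent uniform points,
\[
\E\,k'(x,y)^2=\sum_j\min\{\lambda_j,\theta\}^2\le\theta a=a^2/D.
\]
Let $K'$ be the matrix of $k'$ on a fixed set $S$ of $2d$ indices. Then $\E\,\fro{K'-aI}^2\le da^2/8$. By Markov's inequality, $\fro{K'-aI}\le\sqrt d\,a/2$ with probability at least $1/2$. On this event,
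\[
\Big(\sum_{j>d}\lambda_j(K_{SS})^2\Big)^{1/2}
\ge\Big(\sum_{j>d}\lambda_j(K')^2\Big)^{1/2}
\ge\sqrt d\,a-\fro{K'-aI}\ge\frac{\sqrt d\,a}2.
\]
Hence $\delta_d(K)\ge\tau_d(K)\ge t_D/(4\sqrt d)$. There are $\lfloor n/(2d)\rfloor$ disjoint choices of $S$, and the corresponding events are independent.\qed

\subsection{Proof of Proposition~\ref{prop:plane}}

Index $A$ by the one-dimensional subspaces of $\mathbb F_q^3$, and let $A_{xy}=1$ if $x\cdot y=0$ and $A_{xy}=0$ otherwise. This is the incidence matrix of a projective plane. Its rows sum to $q+1$, and $A^2=qI+\mathbf 1\mathbf 1^\top$.

Given $\pi=\mu\otimes\nu$, let $L$ agree with $A$ on the $m$ heaviest rows and the $m$ heaviest columns, and vanish elsewhere. Then $\rank(L)\le2m$. Set the weights of these rows and columns to zero, so that all remaining weights are at most $1/m$. Two distinct columns of $A$ share exactly one non-zero row, so the Cauchy--Schwarz inequality gives
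\[
\|A-L\|_\pi^4=(\mu^\top A\nu)^2\le\sum_{j,l}\nu_j\nu_l\sum_i\mu_iA_{ij}A_{il}\le\sum_j\nu_j^2+\frac1m\le\frac2m.
\]

For the lower bound, put $G:=A-\frac{q+1}n\mathbf 1\mathbf 1^\top$. Then $\|G\|=\sqrt q$ and $\langle G,A\rangle=q(n-1)$. The entries of $G$ sum to zero and are positive exactly where $A$ equals one, so $\sum_{i,j}|G_{ij}|=2q(n-1)$. If $B$ has rank at most $r$ and $\mx{A-B}\le1/4$, then
\[
\frac{q(n-1)}2\le\langle G,B\rangle\le\sqrt q\,\|B\|_*\le\sqrt{qr}\,\fro B\le\frac54n\sqrt{qr}.
\]
Since $n\ge7$, this gives $r\ge\frac4{25}(1-1/n)^2q>q/10$.\qed

\end{document}
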